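# A short proof of the simultaneous uniformization of two-dimensional linear foliations on tori

Claude

*Autonomous unpublished manuscript*

## §1. Main result and history

Let $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$, $n\ge2$, and let $V\subset\mathbb R^n$ be any two-dimensional subspace. The planes parallel to $V$ project to a foliation $F$ of the torus. We identify $V$ with $\mathbb C$ by a linear isometry. The map $z\mapsto x+z$ is then the universal covering of the leaf through $x\in\mathbb T^n$.

Along the leaves, a Riemannian metric $g$ on $\mathbb T^n$ takes the form
$$g=\rho\,|dz+\mu\,d\bar z|^2,\qquad \rho>0,\quad|\mu|<1.$$
In terms of its coefficients in the coordinates $\operatorname{Re}z$, $\operatorname{Im}z$,
$$4\rho=g_{11}+g_{22}+2\sqrt{g_{11}g_{22}-g_{12}^2},\qquad 4\rho\mu=g_{11}-g_{22}+2ig_{12}.$$
Thus $\rho$ and $\mu$ are functions on the torus of the same regularity as $g$. A measurable metric is called *bounded* if $\rho$ and $1/\rho$ are bounded and $\sup|\mu|<1$.

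Each leaf carries a complete flat metric conformal to $g$. É. Ghys [1] asked whether these metrics can be chosen continuously, or smoothly, on the whole torus. A. A. Glutsyuk [2] answered the question by Theorem 1 below. We give a simpler proof of that theorem.

**Definition 1.** A homeomorphism $w$ of $\mathbb C$ onto $\mathbb C$ is *quasiconformal* if its distributional derivatives are locally in $L_2$ and $|w_{\bar z}|\le k|w_z|$ for some $k<1$. A measurable metric on $\mathbb T^n$ is *leafwise flat in the sense of distributions* if, for almost every $x$, its pullback under $z\mapsto x+z$ equals $|dw|^2$ for some quasiconformal homeomorphism $w$.

**Theorem 1.** *Let $g$ be an analytic, a $C^\infty$, or a bounded measurable metric on $\mathbb T^n$. Then there is a positive function $\phi$ on $\mathbb T^n$, respectively analytic, $C^\infty$, or in $L_1$, such that $\phi g$ is flat and complete on every leaf of $F$. In the third case this is understood as in Definition 1.*

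Theorem 1 is proved in Section 2.

**Remark 1.** Definition 1 spells out what is proved in the measurable case in [2], where the homeomorphism is likewise obtained on almost every leaf. Changing $\phi$ on the remaining leaves does not affect its class in $L_1$. The lower bound on $\rho$ is needed only for the integrability of $\phi$. It cannot simply be omitted: for $n=2$ and $\mu=0$ one necessarily has $\phi=\mathrm{const}/\rho$.

Ghys [1] proved the theorem for $n=3$ under an arithmetic condition on $V$. Glutsyuk's proof ([2]; see also [3], and [4] for $n=2$) constructs a leafwise closed form $f\,(dz+\mu\,d\bar z)$ by a homotopy method. The essential difficulty is to show that $f$ has no zeros. For this he first proves that local isothermal coordinates exist, deduces that zeros persist under deformation, and concludes by connectedness. In the measurable case he also uses the Ahlfors–Bers theorem [5] on the dependence of a quasiconformal map on its dilatation.

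We keep from [2] the reduction to a closed form, the Fourier multiplier $U$, the Sobolev estimate for its Neumann series, and the approximation of a measurable $\mu$ by smooth functions. The formula for $f$ as a Neumann series appears in [4]. Series of this kind are classical in the plane [5, 6].

The new step is the proof that $f\ne0$. In the plane, one classically solves a linear equation for $\log f$ and exponentiates (see [6, Chapter V] and [7]). On the torus, small divisors obstruct this. They do not, however, affect the leafwise *derivative* of $\log f$. Replace $\mu$ by $t\mu$ with $t$ complex. For small $t$ the logarithm exists, and its derivative is a power series in $t$ that converges on the same disc as the series for $f$. By the identity theorem, the corresponding linear differential equation for $f$ still holds at $t=1$, and it excludes zeros. I have not found this argument in the literature.

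The same parameter settles the measurable case, through Harnack's inequality. The idea of that step comes from the $\lambda$-lemma of Mañé, Sad and Sullivan [8]. Harnack's inequality is applied to nonvanishing analytic families in a similar way in [9].

The resulting proof needs no differential equation in a Banach space, no isothermal coordinates, and no theorem about quasiconformal maps. It treats all $n$ and all $V$ at once, whether or not the leaves are dense.

## §2. Construction of the flat metric. Proof of Theorem 1

### 2.1. Scheme of the proof

We prove the following more precise statement.

**Lemma 1.** *Let $\mu:\mathbb T^n\to\mathbb C$ be analytic, $C^\infty$, or measurable, with $|\mu|\le k$, where $0<k<1$. Then there is a function $f$ on $\mathbb T^n$, respectively analytic, $C^\infty$, or in $L_2$, with these properties.*

1. *It vanishes nowhere.*
2. *For every $x$, the pullback of $\omega=f\,(dz+\mu\,d\bar z)$ under $z\mapsto x+z$ is the differential of a diffeomorphism $w$ of $\mathbb C$ onto $\mathbb C$.*

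*In the measurable case both assertions hold for almost every point, and $w$ is a quasiconformal homeomorphism.*

Theorem 1 follows with $\phi=|f|^2/\rho$, since then $\phi g=|dw|^2$ on the universal covering of the leaf. In the measurable case we put $\phi=1$ on the null set where $f=0$.

One formula gives $f$ in all three cases. Let $D_z$ and $D_{\bar z}$ be the constant coefficient operators on $\mathbb T^n$ that act as $\partial/\partial z$ and $\partial/\partial\bar z$ along the leaves. Let $v_1,v_2\in V$ correspond to $1,i\in\mathbb C$. The functions $e_N=e^{i(N,x)}$, $N\in\mathbb Z^n$, satisfy
$$D_ze_N=\lambda_Ne_N,\qquad D_{\bar z}e_N=-\bar\lambda_Ne_N,\qquad \lambda_N=\tfrac i2\big((N,v_1)-i(N,v_2)\big).$$
We use the probability Haar measure on the torus.

**Definition 2.** The operator $U$ on $L_2(\mathbb T^n)$ is given by $Ue_N=-(\lambda_N/\bar\lambda_N)e_N$ if $\lambda_N\ne0$, and $Ue_N=0$ if $\lambda_N=0$.

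This operator has norm at most 1. It preserves $C^\infty$, commutes with translations and partial derivatives, and satisfies
$$UD_{\bar z}=D_{\bar z}U=D_z.\tag1$$
Write $U\mu$ for the operator $h\mapsto U(\mu h)$. Its norm is at most $k$. For complex $t$ with $|t|<1/k$, put
$$R_t=(\mathrm{Id}-tU\mu)^{-1}=\sum_{j\ge0}t^j(U\mu)^j,\qquad f_t=R_t1,\qquad f=f_1.$$
Then $f_t=1+tU(\mu f_t)$, so by (1),
$$D_{\bar z}f_t=t\,D_z(\mu f_t).\tag2$$
Equation (2) says that the form $f_t\,(dz+t\mu\,d\bar z)$ is closed on the leaves.

We show that this $f$ satisfies Lemma 1. The smooth case is treated in Subsection 2.2, and the other two cases are deduced from it in Subsection 2.3.

### 2.2. Analytic continuation in the parameter. The smooth case

In this subsection $\mu$ is $C^\infty$. The main point is the following.

**Lemma 2.** *For every $t$ with $|t|<1/k$, the function $f_t$ is $C^\infty$ and has no zeros.*

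Lemma 2 implies the smooth case of Lemma 1. Indeed, by (2) the pullback of $\omega$ to $\mathbb C$ has a primitive $w$. Its Jacobian $|f|^2(1-|\mu|^2)$ is positive. The metric $|dw|^2$ is complete, because it is at least $(1-k)^2\min|f|^2\,|dz|^2$. Thus $w$ is a local isometry from a complete surface to the Euclidean plane. It is therefore a covering, and hence a diffeomorphism.

The proof of Lemma 2 uses one estimate, which is proved at the end of the subsection.

**Proposition 1.** *For $h\in C^\infty(\mathbb T^n)$ and $r<1/k$, the series $R_th=\sum_j t^j(U\mu)^jh$ converges in every $C^s(\mathbb T^n)$, uniformly for $|t|\le r$.*

**Proof of Lemma 2.** Put
$$a_t=t\,R_t\big(U(D_z\mu)\big).$$
By Proposition 1, the functions $f_t$, $D_zf_t$ and $a_t$ are smooth on the torus, and their values at each point are holomorphic in the disc $|t|<1/k$.

For small $t$ we have $\max|f_t-1|<1$, so $u=\log f_t$ is a smooth function on the torus. Dividing (2) by $f_t$ gives
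$$D_{\bar z}u=t\mu\,D_zu+t\,D_z\mu.$$
Apply $U$. By (1) we get $(\mathrm{Id}-tU\mu)D_zu=t\,U(D_z\mu)$, that is, $D_zu=a_t$. Hence
$$D_zf_t=a_tf_t\tag3$$
for small $t$. At each point of the torus both sides of (3) are holomorphic in $t$. *Therefore (3) holds in the whole disc $|t|<1/k$.*

Substituting (3) into (2) gives $D_{\bar z}f_t=t(D_z\mu+\mu a_t)f_t$. So along every straight line in a leaf, $f_t$ satisfies a linear homogeneous ordinary differential equation of first order with continuous coefficient. If $f_t(x)=0$, it follows that $f_t$ vanishes on the entire leaf through $x$.

This is impossible. The Fourier series of the smooth function $f_t-1=tU(\mu f_t)$ converges absolutely and contains only those $e_N$ with $\lambda_N\ne0$. Each of them is a nontrivial character of $V$, so its mean over the square $x+[0,T]v_1+[0,T]v_2$ tends to 0 as $T\to\infty$. The mean of $f_t$ over this square therefore tends to 1. Lemma 2 is proved. ∎

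**Proof of Proposition 1.** The operator $U$ commutes with partial derivatives. By the Leibniz rule, a derivative of order $s$ of $(U\mu)^jh$ is a sum of $(j+1)^s$ terms, obtained by distributing the differentiations among $h$ and the $j$ copies of $\mu$. In each term at most $s$ copies of $\mu$ are differentiated. Its $L_2$ norm is thus at most $C_sk^j$, with $C_s$ independent of $j$. Consequently
$$\|(U\mu)^jh\|_{H^s}\le C_s'\,(j+1)^sk^j.$$
The series converges uniformly for $|t|\le r$ in every Sobolev space $H^s$. By the Sobolev embedding theorem it does so in every $C^s$. ∎

### 2.3. Analytic and measurable cases

**The analytic case.** It remains only to check that $f$ is analytic. Choose $\delta>0$ and $k'<1$ so that $\mu$ extends holomorphically to the tube $\{y\in\mathbb C^n:|\operatorname{Im}y|<2\delta\}$, with $|\mu|\le k'$ there. For $y$ in the tube put
$$\mu^y(x)=\mu(x+y),\qquad f^y=\sum_{j\ge0}(U\mu^y)^j1.$$
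The series converges in $L_2(\mathbb T^n)$ uniformly in $y$. So $y\mapsto f^y$ is holomorphic, and $\|f^y\|_{L_2}\le(1-k')^{-1}$.

For real $y$ we have $f^y(x)=f(x+y)$, since $U$ commutes with translations. The $N$-th Fourier coefficient of $f^y$ therefore equals $\hat f_Ne^{i(N,y)}$ for real $y$, and hence for all $y$ in the tube. For $N\neq0$, taking $y=-i\delta N/|N|$ gives
$$|\hat f_N|\le(1-k')^{-1}e^{-\delta|N|}.$$
Thus $f$ is analytic.

**The measurable case.** Fix $r$ with $1<r<1/k$, and put $A=(r+1)/(r-1)$.

**Remark 2.** If $\psi$ is holomorphic in $|t|<r$ and $0<|\psi|\le M$, then
$$M^{1-A}|\psi(0)|^{A}\le|\psi(1)|\le M^{1-1/A}|\psi(0)|^{1/A}.\tag4$$
This is Harnack's inequality $v(0)/A\le v(1)\le Av(0)$ for the nonnegative harmonic function $v=\log(M/|\psi|)$.

By mollification, choose smooth functions $\mu_m$ with $|\mu_m|\le k$ and $\mu_m\to\mu$ almost everywhere. Let $f_{m,t}$ be the functions $f_t$ constructed from $\mu_m$, and put
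$$G_m=\sum_{j\ge0}r^j\,\big|(U\mu_m)^j1\big|.$$
By dominated convergence, $U\mu_m\to U\mu$ strongly. Hence $(U\mu_m)^j1\to(U\mu)^j1$ in $L_2$ for each $j$, and these functions have norms at most $k^j$. It follows that $f_{m,1}\to f$ in $L_2$ and that $G_m$ converges in $L_2$. Passing to a subsequence, we may assume that $f_{m,1}\to f$ almost everywhere and that $G=\sup_mG_m$ belongs to $L_2$. By construction,
$$|f_{m,t}(x)|\le G(x)\qquad\text{for all }m,\ x,\ |t|\le r.\tag5$$

Let $G(x)<\infty$. By Lemma 2 and (5), we may apply (4) to $\psi(t)=f_{m,t}(x)$, with $\psi(0)=1$ and $M=G(x)$. This gives $|f_{m,1}(x)|\ge G(x)^{1-A}$. In the limit, $|f|\ge G^{1-A}>0$ almost everywhere, which is assertion 1 of Lemma 1.

To prove assertion 2, pull all functions back to $\mathbb C$ by $z\mapsto x+z$. For almost every $x$ the following two conditions hold.

- (a) The function $G$ is locally in $L_2(\mathbb C)$, and $f_{m,1}\to f$, $\mu_m\to\mu$ almost everywhere on $\mathbb C$.
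- (b) There is a constant $C$ such that $\int_{|z|=T}G\,|dz|\le CT$ for arbitrarily large values of $T$.

Condition (a) follows from Fubini's theorem. Condition (b) follows from Fatou's lemma as $T\to\infty$ through the integers, because the integral of $T^{-1}\int_{|z|=T}G(x+z)|dz|$ over $x\in\mathbb T^n$ equals $2\pi\|G\|_{L_1}$ for every $T$. Fix an $x$ satisfying both conditions.

For $|t|<r$, let $w_{m,t}$ be the primitive of $f_{m,t}\,(dz+t\mu_m\,d\bar z)$ on $\mathbb C$ that vanishes at 0. It is holomorphic in $t$, and $w_{m,0}(z)=z$. By the smooth case, applied to the coefficient $t\mu_m$, it is a diffeomorphism of $\mathbb C$.

Take $T$ as in (b), and let $B_T=\{|z|\le T\}$. By (5), the curve $w_{m,t}(\partial B_T)$ has length at most $M=2CT$. It is the boundary of the compact set $w_{m,t}(B_T)$, so this set has diameter at most $M$. For distinct $z_1,z_2\in B_T$ we may therefore apply (4) to $\psi(t)=w_{m,t}(z_1)-w_{m,t}(z_2)$. We obtain
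$$M^{1-A}|z_1-z_2|^{A}\le|w_{m,1}(z_1)-w_{m,1}(z_2)|\le M^{1-1/A}|z_1-z_2|^{1/A}.\tag6$$

By the upper bound and the Arzelà–Ascoli theorem, a subsequence of $w_{m,1}$ converges locally uniformly on $\mathbb C$ to a continuous map $w$, which also satisfies (6). By the lower bound $w$ is injective, and so it is open by invariance of domain.

Taking $z_2=0$ in (6) gives $|w|\ge(2C)^{1-A}T$ on $\partial B_T$. The open disc of this radius about $0=w(0)$ thus misses the boundary of $w(B_T)$, and so lies in $w(B_T)$. Since $T$ can be arbitrarily large, $w$ is a homeomorphism onto $\mathbb C$.

Finally, by (a), (5) and dominated convergence, $dw_{m,1}\to\omega$ locally in $L_2$. Hence $dw=\omega$ in the sense of distributions. In particular $w_z=f$ is locally in $L_2$ and $w_{\bar z}=\mu w_z$, so $w$ is quasiconformal. This completes the proof of Lemma 1 and of Theorem 1. ∎
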